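\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\title{Subspaces of Schatten Classes Far from $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real planes in the Schatten class $S_p$ embed isometrically into $L_p$. We study the distortion needed for subspaces of dimension $k$. For $p\ge2$ and $k\le p^3$, we show that, up to a factor $O(\log p)$, subspaces of $S_p$ can be as far from $L_p$ as arbitrary normed spaces. For large $p$ this gives subspaces of arbitrarily high dimension with distortion $k^{1/3-\varepsilon}$, whereas full matrix algebras never exceed $k^{1/4}$. The exponent $1/3$ is optimal within a class of homogeneous subspaces containing our examples. For general subspaces, we improve the classical Euclidean bound by a power of $k$ for every $p>2$.
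\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$, and let $S_p$ be the Schatten class, normed by $\|x\|_p=(\tr|x|^p)^{1/p}$. Given a finite dimensional real normed space $X$, write $c_p(X)$ for the least distortion of a linear embedding of $X$ into an $L_p$ space, and put
\[
D_p(k)=\sup\{c_p(X) : X \text{ is a real subspace of } S_p,\ \dim X\le k\}.
\]
Using tracial joint spectral measures, Hein\"avaara \cite{H2} proved that $D_p(2)=1$. This settled the conjecture of Ball, Carlen and Lieb \cite{BCL} on Hanner's inequality. He had earlier shown that $D_p(3)>1$ for $p\neq2$ \cite{H1}. The number $D_p(k)$ is the exact price of reducing $k$ matrices to commuting ones: an inequality between sums of $p$th powers of linear forms in $k$ real variables remains true for matrices after losing a factor $D_p(k)^p$, and no smaller factor works in general (Lemma \ref{duality}).

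The classical estimates are
\begin{equation}\label{classical}
c(p)\,k^{\frac12\left|\frac12-\frac1p\right|}\le D_p(k)\le C(p)\,k^{\left|\frac12-\frac1p\right|}.
\end{equation}
The upper bound comes from embedding into Hilbert space. It is Tomczak-Jaegermann's extension \cite{TJ} of a theorem of Lewis \cite{Lew}; see also \cite{NPS}. The lower bound is given by the full matrix algebras, and goes back to work of McCarthy \cite{McC}, Gordon and Lewis \cite{GL}, and Pisier \cite{Pis}. We know of no published improvement of either exponent. One might expect a full matrix algebra to be the least commutative space of its dimension, in which case $D_p(k)$ would be $O(k^{1/4})$. This is false.

\begin{cor}\label{third}
For every $\varepsilon>0$ there is a $p_0$ such that, for each $p\ge p_0$, we have $D_p(k)\ge k^{1/3-\varepsilon}$ for all sufficiently large $k$.
\end{cor}

The upper bound in \eqref{classical} is not the truth either.

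\begin{cor}\label{exponent}
The limit $\theta(p)=\lim_{k\to\infty}\log D_p(k)/\log k$ exists, and $\theta(p)<\frac12-\frac1p$ for every $2<p<\infty$.
\end{cor}

\subsection{Subspaces at maximal distance from $L_p$}
Lata{\l}a and Nayar \cite[Theorem 1]{LN} proved that, for $p\ge2$, every random vector $x$ in a $k$-dimensional normed space satisfies
\begin{equation}\label{LN}
(\E\|x\|^p)^{1/p}\le 2\sqrt e\,\sqrt{1+k/p}\ \sup_{\|a\|_*\le1}(\E|a(x)|^p)^{1/p}.
\end{equation}
By Lemma \ref{duality}, it follows that $c_p(X)\le2\sqrt e\sqrt{1+k/p}$ for \emph{every} $k$-dimensional normed space $X$. Our main result is that, up to dimension $p^3$, being a subspace of $S_p$ improves this by at most a logarithm.

\begin{thm}\label{main}
There is a universal constant $c>0$ such that, whenever $p\ge2$ and $1\le k\le p^3$,
\[
\frac{c}{\log p}\sqrt{1+\frac kp}\ \le\ D_p(k)\ \le\ 2\sqrt e\,\sqrt{1+\frac kp}.
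\]
\end{thm}

The examples are explicit. Let $H_n$ denote the Hermitian $n\times n$ matrices and $H_n^0$ the traceless ones, and define
\begin{equation}\label{XnN}
X_{n,N}=\Big\{\sum_{j=1}^N I^{\otimes(j-1)}\otimes x_j\otimes I^{\otimes(N-j)} : x_1,\dots,x_N\in H_n^0\Big\}\subset H_{n^N}.
\end{equation}
This space has dimension $N(n^2-1)$. We will take $N\approx p/\log p$ and $n\le p$. Sums of tensor independent copies are a familiar tool for \emph{constructing} embeddings between noncommutative $L_p$ spaces, see for instance \cite{JP}. Here they serve as an obstruction.

To pass to higher dimensions we use tensor products. For real subspaces $X\subset H_n$ and $Y\subset H_m$, all taken with the $S_p$ norm, we show in Lemma \ref{tensor} that
\begin{equation}\label{supermult}
c_p(X\otimes Y)\ge c_p(X)\,c_p(Y).
\end{equation}

\begin{proof}[Proof of Corollary \ref{third}]
We may assume that $\varepsilon<1/3$. Theorem \ref{main} with $k=\lfloor p^3\rfloor$ gives a space $X$ of Hermitian matrices of dimension $d\le p^3$ with $c_p(X)\ge c'p/\log p$. For large $p$ this is at least $d^{1/3-\varepsilon/2}$. By \eqref{supermult},
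\begin{equation}\label{amplify}
D_p(k)\ge c_p(X)^{\lfloor\log k/\log d\rfloor},
\end{equation}
and the right-hand side exceeds $k^{1/3-\varepsilon}$ for large $k$.
\end{proof}

The exponent $1/3$ is not an artifact of the construction. Call a subspace $X\subset H_n$ \emph{homogeneous} if it is invariant under conjugation by a compact group $G\subset U(n)$ such that $G$ acts irreducibly on $\C^n$, and every $G$-equivariant linear map $X\to H_n$ is a scalar multiple of the inclusion.

\begin{thm}\label{homog}
Every homogeneous space $X$ of dimension $k$ satisfies $c_p(X)\le k^{1/3}$ for all $1\le p<\infty$, where $X$ carries the $S_p$ norm. The spaces $X_{n,N}$ and their tensor powers are homogeneous. In particular, the exponent $1/3$ cannot be lowered uniformly in $p$.
\end{thm}

As in \cite{H2}, one linear map serves for all $p$ at once. Without any symmetry assumption we have the following weaker bound.

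\begin{thm}\label{upper}
For $2<p<\infty$ and every $k$,
\[
D_p(k)\le k^{\left(\frac12-\frac1p\right)\max\left\{\frac2p,\,1-\frac2p\right\}}.
\]
\end{thm}

At $p=4$ this meets the lower bound in \eqref{classical}.

\begin{proof}[Proof of Corollary \ref{exponent}]
Let $\theta$ be the supremum of $\log c_p(X)/\log\dim X$ over all spaces $X$ of Hermitian matrices with $\dim X\ge2$. Such spaces suffice to compute $D_p$ (see Section \ref{conventions}), so $D_p(k)\le k^\theta$. Inequality \eqref{amplify} holds for each of them, so $\liminf_k\log D_p(k)/\log k\ge\theta$. The strict inequality follows from Theorem \ref{upper}.
\end{proof}

\subsection{Future work}
These results fall short of determining $D_p(k)$ in general. The following questions are not answered here.
\begin{itemize}
\item Does Theorem \ref{homog} hold without homogeneity? For general subspaces we only know that the limit points of $\theta(p)$, as $p\to\infty$, lie in $[1/3,1/2]$.
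\item For which $p$ are the matrix algebras extremal? They are for $p=4$, and they are not for large $p$.
\item What is $\theta(p)$ for $p<2$? For general subspaces of the trace class we do not improve on \eqref{classical}.
\end{itemize}

\section{Notation and conventions}\label{conventions}

All subspaces and tensor products are taken over $\R$. A finite dimensional subspace of $S_p$ is a Banach--Mazur limit of its compressions to $m\times m$ matrices, and
\[
x\mapsto2^{-1/p}\begin{bmatrix}0&x\\x^*&0\end{bmatrix}
\]
is a real linear isometry into $H_{2m}$. Hence it suffices to consider $X\subset H_n$ in the definition of $D_p(k)$. Replacing the trace by the normalized trace does not change $c_p(X)$.

We regard the complex matrices as a real Hilbert space with $\langle A,B\rangle=\operatorname{Re}\tr(A^*B)$. For $\mu$ and $\nu$ positive measures on $X$ with finite $p$th moments, we write $\mu\prec\nu$ if
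\[
\int|a(x)|^p\dd\mu(x)\le\int|a(y)|^p\dd\nu(y)\qquad\text{for all }a\in X^*.
\]
A Hilbert space norm is a multiple of the $L_p$ norm of a Gaussian linear form. So $\mu\prec\nu$ implies
\begin{equation}\label{hilbert}
\int|Sx|^p\dd\mu(x)\le\int|Sy|^p\dd\nu(y)
\end{equation}
for every linear map $S$ from $X$ to a Hilbert space. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

\section{Proofs of the main results}

We begin with the embedding criterion of Lindenstrauss and Pe{\l}czy\'nski \cite{LP}. The proof is included because we need the exact constant.

\begin{lem}\label{duality}
For every nonzero finite dimensional normed space $X$,
\[
c_p(X)^p=\sup\left\{\frac{\int\|x\|^p\dd\mu}{\int\|y\|^p\dd\nu} : \mu\prec\nu,\ \int\|y\|^p\dd\nu>0\right\}.
\]
The supremum is unchanged if $\mu$ and $\nu$ are required to be finitely supported.
\end{lem}

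\begin{proof}
A linear map $T:X\to L_p(\Omega)$ has the form $Tx(\omega)=a_\omega(x)$ with $a_\omega\in X^*$. If $\mu\prec\nu$, then Fubini's theorem gives $\int\|Tx\|^p\dd\mu\le\int\|Ty\|^p\dd\nu$. Hence the supremum is at most $c_p(X)^p$.

Conversely, let $M$ be strictly larger than the supremum over finitely supported measures, so that $M>1$. Let $\mathcal C$ be the convex cone of functions $x\mapsto\int|a(x)|^p\dd\pi(a)$, where $\pi$ is a finite positive measure on the unit sphere of $X^*$. Let $F$ be a finite subset of the unit sphere of $X$.

We claim that some $f\in\mathcal C$ satisfies $1\le f\le M$ on $F$. If not, there is a nonzero $w\in\R^F$ which is nonnegative on $\mathcal C|_F$ and nonpositive on the box $[1,M]^F$. Write $w=\nu-\mu$, with $\mu$ and $\nu$ positive and disjointly supported. Then $\mu\prec\nu$ and $M\nu(F)\le\mu(F)$. Also $\nu\ne0$, since $\mu\prec0$ would force $\mu=0$. This contradicts the choice of $M$.

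Now let $F$ increase to a dense subset of the sphere. Once $F$ spans $X$, the corresponding measures $\pi$ have bounded mass. A weak$^*$ limit point gives an embedding into $L_p(\pi)$ of distortion at most $M^{1/p}$.
\end{proof}

\begin{lem}\label{tensor}
Inequality \eqref{supermult} holds.
\end{lem}

\begin{proof}
Let $\mu\prec\nu$ on $X$ and $\mu'\prec\nu'$ on $Y$. For $a\in(X\otimes Y)^*$, replacing one variable at a time gives
\[
\iint|a(x\otimes x')|^p\dd\mu\dd\mu'\le\iint|a(y\otimes x')|^p\dd\nu\dd\mu'\le\iint|a(y\otimes y')|^p\dd\nu\dd\nu'.
\]
Since $\|x\otimes x'\|_p=\|x\|_p\|x'\|_p$, the ratios in Lemma \ref{duality} multiply.
\end{proof}

Theorem \ref{main} follows from the next estimate. Its case $N=1$ recovers the lower bound in \eqref{classical} for $p\ge2$.

\begin{prop}\label{example}
For $p\ge2$ and integers $n\ge2$ and $1\le N\le p$,
\[
c_p(X_{n,N})\ge c\,\frac{N\,n^{1-N/p}}{\sqrt p\,(\sqrt n+\sqrt p)}.
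\]
\end{prop}

\begin{proof}
Identify $X_{n,N}$ with $(H_n^0)^N$ as in \eqref{XnN}, and let $\|\cdot\|$ be the Schatten norm for the normalized trace on $H_{n^N}$. Every linear functional has the form $a(x)=\sum_j\tr(a_jx_j)$ with $a_j\in H_n^0$. Put $m(a)=\max_j\|a_j\|_2$. We compare two random elements, one with a rank one spike in every tensor factor and one which lives in a single factor.

\smallskip
\noindent\textbf{The first element.} Let $v_1,\dots,v_N$ be independent uniformly distributed unit vectors in $\C^n$, and let $x_j=nv_jv_j^*-I$. The matrix corresponding to $x=(x_j)_j$ has eigenvalue $N(n-1)$ on $v_1\otimes\dots\otimes v_N$. Hence
\begin{equation}\label{xnorm}
\|x\|\ge N(n-1)\,n^{-N/p}.
\end{equation}
We claim that
\begin{equation}\label{xweak}
(\E|a(x)|^p)^{1/p}\le2p\,m(a).
\end{equation}
Assume that $m(a)=1$. We have $a(x)=\sum_j\xi_j$, where the variables $\xi_j=n\langle a_jv_j,v_j\rangle$ are independent. Let $g$ be a standard complex Gaussian vector in $\C^n$, and realize $v_j$ as $g/|g|$. Then $|g|$ is independent of $v_j$ and $\E|g|^2=n$, so $\xi_j=\E[\langle a_jg,g\rangle\mid v_j]$.

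The eigenvalues $\alpha_i$ of $a_j$ satisfy $\sum\alpha_i=0$ and $\sum\alpha_i^2\le1$. By Jensen's inequality, and since $-\log(1-t)\le t+t^2$ for $|t|\le1/2$,
\[
\E e^{\pm\xi_j/2}\le\E e^{\pm\langle a_jg,g\rangle/2}=\prod_i(1\mp\alpha_i/2)^{-1}\le e^{1/4}.
\]
Thus $\E\cosh(a(x)/2)\le e^{N/4}\le e^{p/4}$. As $|t|^p\le2(p/e)^p\cosh t$ for all real $t$, we obtain
\[
(\E|a(x)|^p)^{1/p}\le2\cdot2^{1/p}e^{1/4}\,p/e\le2p,
\]
which is \eqref{xweak}.

\smallskip
\noindent\textbf{The second element.} Let $\Gamma$ be a standard Gaussian vector in the Euclidean space $H_n^0$. Let $y$ have $\Gamma$ in one coordinate, chosen uniformly and independently of $\Gamma$, and zeros elsewhere. Given that the coordinate is $j$, the variable $a(y)$ is a centered Gaussian with standard deviation $\|a_j\|_2$. Since $N^{1/p}\le p^{1/p}\le2$,
\begin{equation}\label{yweak}
(\E|a(y)|^p)^{1/p}\ge c\sqrt p\,m(a).
\end{equation}
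Moreover, $\|y\|\le\|\Gamma\|_\infty$. The standard estimate $\E\|\Gamma\|_\infty\le C\sqrt n$ and Gaussian concentration for the $1$-Lipschitz function $\|\cdot\|_\infty$ give
\begin{equation}\label{ynorm}
(\E\|y\|^p)^{1/p}\le C(\sqrt n+\sqrt p).
\end{equation}

\smallskip
By \eqref{xweak} and \eqref{yweak}, the law $\mu$ of $x$ and the law $\nu$ of $C\sqrt p\,y$ satisfy $\mu\prec\nu$. Lemma \ref{duality}, \eqref{xnorm} and \eqref{ynorm} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu\prec\nu$ and $\|a\|_*\le1$, then $\int|a(x)|^p\dd\mu\le\int\|y\|^p\dd\nu$. The upper bound therefore follows from \eqref{LN} and Lemma \ref{duality}.

For the lower bound we may assume that $k\ge4p$, as $D_p(k)\ge1$. Take
\[
n=\big\lfloor\sqrt{k/p}\big\rfloor,\qquad N=\lfloor p/\log p\rfloor.
\]
Then $2\le n\le p$ and $p/(2\log p)\le N\le p$. Consequently $\dim X_{n,N}\le pn^2\le k$ and $n^{N/p}\le e$. Proposition \ref{example} gives
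\[
c_p(X_{n,N})\ge\frac{c\,n}{\log p}\ge\frac{c}{3\log p}\sqrt{1+\frac kp}.\qedhere
\]
\end{proof}

The next proof chooses between the Euclidean embedding and the coherent state embedding of Berezin \cite{Ber} and Lieb \cite{Lieb}. The worse the former is, the better the latter.

\begin{proof}[Proof of Theorem \ref{homog}]
In this proof, norms are taken with respect to the normalized trace $\tau$. Let
\[
h=\max\{|\langle xv,v\rangle| : x\in X,\ \|x\|_2=1,\ |v|=1\},
\]
and fix a unit vector $v$ at which the maximum is attained. For $x\in X$ we have $\|x\|_\infty\le h\|x\|_2$, and hence also $\|x\|_2^2\le\|x\|_1\|x\|_\infty\le h\|x\|_1\|x\|_2$. So the Euclidean embedding shows that $c_p(X)\le h$ for all $p$.

For $g\in G$, put $P_g=n(gv)(gv)^*$. By Schur's lemma, $\int P_g\dd g=I$ for the Haar probability measure. Define
\[
(Tx)(g)=\tau(xP_g)=\langle xgv,gv\rangle,\qquad\text{so that}\qquad T^*f=\int f(g)P_g\dd g.
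\]
Jensen's inequality gives $|Tx(g)|^q\le\tau(|x|^qP_g)$ for $1\le q<\infty$, and clearly $|Tx(g)|\le\|x\|_\infty$. Thus $T$ is a contraction from $(H_n,\|\cdot\|_q)$ to $L_q(G)$ for all $1\le q\le\infty$. By duality, $T^*$ is a contraction in the other direction.

The map $T^*T$ is equivariant, so it equals a scalar $\lambda$ on $X$. If $e_1,\dots,e_k$ is an orthonormal basis of $X$, then the invariance of $X$ gives
\[
\lambda k=\sum_i\|Te_i\|_2^2=\int\sum_i\langle e_igv,gv\rangle^2\dd g=\sum_i\langle e_iv,v\rangle^2=h^2.
\]
It follows that $(h^2/k)\|x\|_p=\|T^*Tx\|_p\le\|Tx\|_p\le\|x\|_p$ for $x\in X$. Therefore
\[
c_p(X)\le\min\{h,\,k/h^2\}\le k^{1/3}.
\]

For $X_{n,N}$, let $G$ be generated by the local unitaries $u_1\otimes\dots\otimes u_N$ and the permutations of the tensor factors. Under the local unitaries, $H_{n^N}=(\R I\oplus H_n^0)^{\otimes N}$ splits into $2^N$ pairwise inequivalent, absolutely irreducible representations, and $X_{n,N}$ is the sum of $N$ of them. An equivariant map is therefore scalar on each of these $N$ summands, and the permutations force the scalars to agree.

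Finally, if $X$ is homogeneous for $G$, then $X^{\otimes m}$ is homogeneous for $G^m$. Indeed, $G^m$ acts irreducibly on $(\C^n)^{\otimes m}$, and $\operatorname{Hom}_{G^m}(X^{\otimes m},H_n^{\otimes m})=\operatorname{Hom}_G(X,H_n)^{\otimes m}$. So the spaces used for Corollary \ref{third} are homogeneous, which proves the last assertion.
\end{proof}

It remains to prove Theorem \ref{upper}. We first allow a loss which is polylogarithmic in the size of the matrices, and then remove it by tensorization. The idea is that the top eigenspaces of matrices from a space of low dimension must overlap, while domination limits how much they can. The first half of this is a trace--rank inequality of the kind used by Welch \cite{Wel} and in \cite{LN}.

\begin{prop}\label{polylog}
Let $p=2r>2$. Set $\beta=(r-1)/r$ if $r\le2$, and $\beta=(r-1)^2/r$ if $r\ge2$. There is a constant $C_p$ such that every $X\subset H_n$ with $\dim X\le k$ satisfies
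\[
c_p(X)^p\le C_pL^{C_p}k^\beta,\qquad\text{where }L=\lceil\log_2n\rceil+3.
\]
\end{prop}

\begin{proof}
We write $\lesssim$ for inequalities that hold up to a factor $C_pL^{C_p}$, and put $r'=r/(r-1)$. Let $\mu\prec\nu$ be finitely supported, with $\int\|y\|_p^p\dd\nu=1$ and $M_0=\int\|x\|_p^p\dd\mu>0$. By Lemma \ref{duality}, we must show that $M_0\lesssim k^\beta$.

\smallskip
\noindent\textbf{Step 1: one spectral scale.} If $x\neq0$ has singular values $s_1(x)\ge\dots\ge s_n(x)$, then
\[
\|x\|_p^p\le\sum_{2^j\le n}2^js_{2^j}(x)^p\le L\rho\,s_\rho(x)^p
\]
for some power of two $\rho=\rho(x)\le n$. Some single value of $\rho$ accounts for at least $M_0/L$ of the integral defining $M_0$. Keep only the atoms with this value, and replace an atom $x$ of mass $w$ by the atom $x/s_\rho(x)$ of mass $w\,s_\rho(x)^p$. This produces a measure $\sigma\prec\nu$ with
\[
M:=\rho\,\sigma(X)\ge M_0/L^2,
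\]
each of whose atoms has at least $\rho$ eigenvalues of modulus at least $1$.

For each atom $x$, let $P_x$ project onto the span of $\rho$ orthonormal eigenvectors with such eigenvalues, and let $Z_x=\sgn(x)P_x$. Then $Z_x$ is Hermitian, and
\[
Z_x^2=P_x\le x^2,\qquad Z_x=Z_xP_x=P_xZ_x,\qquad\tr(Z_xx)\ge\rho.
\]

\smallskip
\noindent\textbf{Step 2: one block.} Put $\bar P=\int P_x\dd\sigma$, so that $\tr\bar P=M$, and let
\[
\Lambda=\int|y|^p\dd\nu+\frac{\bar P}{M}+\frac In.
\]
This matrix has trace $3$, and its spectrum lies in $[1/n,3]$. Let $E_j$ be its spectral projection for the interval $[\lambda_j,2\lambda_j)$, where $\lambda_j=2^j/n$ and $0\le j<L$. These projections sum to $I$, and
\begin{equation}\label{first}
\tr E_j\le3/\lambda_j,\qquad E_j\bar PE_j\le2M\lambda_jE_j.
\end{equation}
Suppose that $W=E_jWE_j$ is positive semidefinite. Applying \eqref{hilbert} to $x\mapsto xW^{1/2}$, and then Jensen's inequality, we get
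\begin{equation}\label{test}
\int(\tr Wx^2)^r\dd\sigma\le\int(\tr Wy^2)^r\dd\nu\le(\tr W)^{r-1}\tr(W\Lambda)\le2\lambda_j(\tr W)^r.
\end{equation}

We have $\tr(Z_xx)=\sum_{i,j}\langle E_iZ_xE_j,E_ixE_j\rangle$. Hence there are a pair $(i,j)$ and a set $\Omega$ of atoms with $\sigma(\Omega)\ge\sigma(X)/L^2$ such that
\begin{equation}\label{block}
\langle z_x,E_ixE_j\rangle\ge\rho/L^2\quad\text{for }x\in\Omega,\qquad\text{where }z_x=E_iZ_xE_j.
\end{equation}
Fix this pair. Let $\Pi$ be the orthogonal projection onto the space $Y=E_iXE_j$, which has dimension at most $k$. Put
\[
\lambda=\sqrt{\lambda_i\lambda_j},\qquad t=\rho\lambda,\qquad J=\int\|\Pi z_x\|_2^2\dd\sigma.
\]
We will estimate $J$ from both sides.

\smallskip
\noindent\textbf{Step 3: the lower estimate.} The quantity $\|E_ixE_j\|_2^2$ is at most $\tr E_ix^2$ and at most $\tr E_jx^2$. Apply \eqref{test} with $W=E_i$ and with $W=E_j$, use \eqref{first}, and take the geometric mean. This gives
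\[
\int\|E_ixE_j\|_2^{2r}\dd\sigma\le2\cdot3^r\lambda^{1-r}.
\]
By Markov's inequality, $\|E_ixE_j\|_2^{2r}\lesssim\lambda^{1-r}\rho/M$ on a subset of $\Omega$ of measure at least $\sigma(\Omega)/2$. On this subset, \eqref{block} and the Cauchy--Schwarz inequality give $\|\Pi z_x\|_2^2\gtrsim\rho^2(M\lambda^{r-1}/\rho)^{1/r}$. Since $\sigma(\Omega)\gtrsim M/\rho$, we conclude that
\begin{equation}\label{lower}
J\gtrsim M^{1+1/r}\,t^{1/r'}.
\end{equation}

\smallskip
\noindent\textbf{Step 4: three upper estimates.} First, $\|z_x\|_2^2\le\rho$, so
\begin{equation}\label{J1}
J\le M.
\end{equation}

Second, let $A\in Y$ have $\|A\|_2=1$. Then $\langle A,z_x\rangle=\langle AP_x,Z_x\rangle$, so $\langle A,z_x\rangle^2\le\rho\tr(AP_xA^*)$. As $A=AE_j$, \eqref{first} gives $\int\langle A,z_x\rangle^2\dd\sigma\le2\rho M\lambda_j$. Using $P_xA$ in place of $AP_x$ gives the same bound with $\lambda_i$. Summing over an orthonormal basis of $Y$, we find that
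\begin{equation}\label{J2}
J\le2ktM.
\end{equation}

Third, $J=\tr(\Pi K)$, where $K=\int z_x\otimes z_x\dd\sigma$ acts on the real Hilbert space of matrices. Since $\Pi$ has rank at most $k$,
\[
J^2\le k\tr K^2=k\iint\langle z_x,z_{x'}\rangle^2\dd\sigma(x)\dd\sigma(x').
\]
For $l\in\{i,j\}$, put
\[
\kappa_l(x,x')=\|P_xE_lP_{x'}\|_2^2=\tr(P_xE_lP_{x'}E_l).
\]
We have $\tr(z_x^*z_{x'})=\tr(Z_xE_iZ_{x'}\cdot P_{x'}E_jP_x)$ and $\|Z_xE_iZ_{x'}\|_2^2=\kappa_i$. Hence $\langle z_x,z_{x'}\rangle^2\le\kappa_i\kappa_j$, and
\begin{equation}\label{welch}
J^2\le k\Big(\iint\kappa_i^2\Big)^{1/2}\Big(\iint\kappa_j^2\Big)^{1/2}.
\end{equation}
The kernels satisfy
\[
0\le\kappa_l\le\rho,\qquad\iint\kappa_l\le2M^2\lambda_l,\qquad\iint\kappa_l^r\le2\lambda_l\rho^{r-1}M.
\]
The middle bound follows from $\iint\kappa_l=\tr(\bar PE_l\bar PE_l)$ and \eqref{first}. For the last one, use $P_x\le x^2$, apply \eqref{test} with $W=E_lP_{x'}E_l$, whose trace is at most $\rho$, and integrate over $x'$.

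If $r\le2$, the first and last bounds give $\iint\kappa_l^2\le2\lambda_l\rho M$. If $r\ge2$, H\"older's inequality between the exponents $1$ and $r$ gives
\[
\iint\kappa_l^2\le(2M^2\lambda_l)^{\frac{r-2}{r-1}}(2\lambda_l\rho^{r-1}M)^{\frac1{r-1}}=2\lambda_l\rho\,M^{2-\frac1{r-1}}.
\]
Substituting into \eqref{welch}, we obtain
\begin{equation}\label{J3}
J^2\le2ktM\quad(r\le2),\qquad J^2\le2kt\,M^{2-\frac1{r-1}}\quad(r\ge2).
\end{equation}

\smallskip
\noindent\textbf{Step 5: eliminating $t$.} If $r\le2$, then $2/r'\le1$, and \eqref{J3} and \eqref{J1} give
\[
J=(J^2)^{1/r'}J^{1-2/r'}\le(2kt)^{1/r'}M^{1/r}.
\]
Comparison with \eqref{lower} yields $M\lesssim k^{1/r'}=k^\beta$. If $r\ge2$, then \eqref{J3} and \eqref{J2} give
\[
J=(J^2)^{1/r}J^{1-2/r}\le(2kt)^{1/r'}M^{1-\frac1{r(r-1)}}.
\]
Now \eqref{lower} yields $M^{1/(r-1)}\lesssim k^{1/r'}$, which is again $M\lesssim k^\beta$. Since $M_0\le L^2M$, the proof is complete.
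\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $X\subset H_n$ have dimension at most $k$. Applying Proposition \ref{polylog} to $X^{\otimes m}\subset H_{n^m}$, and using Lemma \ref{tensor}, we get
\[
c_p(X)^{pm}\le C_p(m\log_2n+4)^{C_p}k^{m\beta}.
\]
Take $m$th roots and let $m\to\infty$ to obtain $c_p(X)\le k^{\beta/p}$. Finally, $\beta/p=(p-2)/p^2$ for $p\le4$ and $\beta/p=(p-2)^2/(2p^2)$ for $p\ge4$, which is the stated exponent.
\end{proof}

\end{document}
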